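\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\RVeps}{\underline{\varepsilon}}
\newcommand{\RVdel}{\underline{\delta}}

\begin{document}

\title{Zero Drift and Local Martingales via One-Sided Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Simpson's theorem that a continuous process has zero drift, in the sense of stopping derivatives, exactly when it is a random translation of a local martingale. In place of the original transfinite induction, we argue as for Rolle's theorem: there is a stopping time after which the expected value of the process cannot be increased, and positive drift forces this time to be the right endpoint. The proof works over an arbitrary filtration, needs the difference quotients to converge only in probability, and uses none of the general theory of stopping derivatives. We also give a direct proof of Simpson's fundamental theorem of calculus.
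\end{abstract}

\section{Introduction}
\label{section:intro}

In this article, we simplify the proof of the theorem that links Simpson's calculus of stopping derivatives~\cite{Simpson} with martingale theory. In that calculus, the \emph{drift} of a continuous process $(X)$ at a finite stopping time $S$ is
\[
\lim_{T \downarrow S} \, \frac{\Exp[X_T - X_S \mid \F_S]}{\Exp[T-S \mid \F_S]} \enspace ,
\]
where $T$ runs through the finite stopping times greater than $S$. The theorem~\cite[Theorem~8.2]{Simpson} says that the drift vanishes at every $S$ if and only if $(X - X_0)$ is a local martingale.

The difficulty lies in passing from the local condition to the global one. Zero drift controls the process from $S$ up to some later stopping time, but a succession of such steps may accumulate before reaching its target. Simpson overcomes this by continuing the steps through the countable ordinals, carrying an estimate on conditional expectations along by transfinite induction.

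Elementary calculus suggests another route. Suppose that a continuous function $f$ on $[a,b]$ has a positive right derivative throughout $[a,b)$. Its maximum can then occur only at $b$, so $f(a) \leq f(b)$. Applying this to $\pm g(t) + \varepsilon t$ shows that a continuous function $g$ with zero right derivative is constant. We would like to do the same with the function $T \mapsto \Exp[X_T]$ on stopping times. This function need not attain its supremum. However, the argument needs less than a maximum. It is enough to have a point that is at least as good as the left endpoint, and at least as good as every point \emph{to its right}. For stopping times, such a point is the limit of a single increasing sequence.

Section~\ref{section:preliminaries} supplies the definitions. Section~\ref{section:maxima} carries out the argument just sketched, and Section~\ref{section:martingales} deduces the theorem. Section~\ref{section:integration}, which is not needed for this, treats the principal application in~\cite{Simpson}, the fundamental theorem of calculus. In Section~\ref{section:discussion}, we compare the proofs and identify the earlier work on which ours draws.

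\section{Preliminaries}
\label{section:preliminaries}

We work in the setting of~\cite{Simpson}. The filtration $(\F_t)_{t \geq 0}$ need be neither complete nor right continuous. A \emph{continuous process} is a real-valued adapted process all of whose paths are continuous. A \emph{local martingale} is a process $(M)$ for which there are stopping times $V_n \uparrow \infty$ making every stopped process $(M^{V_n})$ a martingale. For finite stopping times $L \leq R$, we write $[L,R]$ for the set of stopping times $T$ with $L \leq T \leq R$. A process $(Y)$ is \emph{bounded on} $[L,R]$ if some constant bounds $|Y_t(\omega)|$ whenever $L(\omega) \leq t \leq R(\omega)$.

We use the following textbook facts, which hold for every filtration.
\begin{itemize}
\item The limit of an increasing sequence of stopping times is a stopping time. So is the first time that a continuous process enters a closed set.
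\item (\emph{Pasting}) If $S, T_1, T_2$ are stopping times with $T_1, T_2 \geq S$, and $A \in \F_S$, then the time equal to $T_1$ on $A$ and to $T_2$ off $A$ is a stopping time.
\item (\emph{Optional stopping}~\cite[\S II.3]{RY}) If $(M)$ is a continuous martingale and $T$ a bounded stopping time, then $\Exp[M_T] = \Exp[M_0]$.
\end{itemize}

Conditional expectation has its generalised meaning~\cite[\S I.4]{HWY}: we set $\Exp[Z \mid \F_S] := \Exp[Z^+ \mid \F_S] - \Exp[Z^- \mid \F_S]$ whenever both terms are almost surely finite. In that case,
\begin{equation}
\label{equation:tower}
\Exp[\One_A Z] ~ = ~ \Exp\big[\One_A \, \Exp[Z \mid \F_S]\big]
\qquad \text{for all $A \in \F_S$ such that $\One_A Z$ is bounded.}
\end{equation}
For a continuous process $(X)$ and finite stopping times $S < T$, put
\[
Q_X(S,T) ~ := ~ \frac{\Exp[X_T - X_S \mid \F_S]}{\Exp[T-S \mid \F_S]} \enspace ,
\]
provided that both conditional expectations are defined. The numerator equals $\Exp[X_T \mid \F_S] - X_S$, and the denominator is almost surely positive.

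\begin{definition}[Drift~\cite{Simpson}]
\label{definition:drift}
Let $S$ be a finite stopping time and $D$ an $\F_S$-measurable random variable. The continuous process $(X)$ has \emph{drift $D$ at $S$} if $Q_X(S,T) \to D$ in probability as $T \downarrow S$. Explicitly, for all reals $\varepsilon, \delta > 0$, there is a finite stopping time $U > S$ such that, for each stopping time $T$ with $S < T \leq U$, the quotient $Q_X(S,T)$ is defined and
\[
\Prob\big[\,|Q_X(S,T) - D| \leq \varepsilon\,\big] ~ \geq ~ 1 - \delta \enspace .
\]
\emph{Zero drift} means drift $0$ at every finite stopping time.
\end{definition}

This is the weakest of the four forms of convergence in~\cite[Definition~3.2]{Simpson}. The strongest, \emph{randomly uniform convergence}, asks that every $\F_S$-measurable $\RVeps > 0$ admit a finite stopping time $U > S$ such that $|Q_X(S,T) - D| \leq \RVeps$ almost surely whenever $S < T \leq U$. We assume only the weakest form in our hypotheses, and we establish the strongest in our conclusions. Our theorems therefore hold for all four forms, with no appeal to their equivalence.

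Inequalities between stopping times are meant to hold everywhere. Reading them almost surely gives the same notion of drift, because pasting and taking minima repair them on null sets.

\section{One-sided maxima}
\label{section:maxima}

We begin with our substitute for the extreme value theorem.

\begin{lemma}
\label{lemma:maximum}
Let $L \leq R$ be finite stopping times, and let $(Y)$ be a continuous process that is bounded on $[L,R]$. Then there is $S \in [L,R]$ such that
\[
\Exp[Y_L] \leq \Exp[Y_S] \qquad \text{and} \qquad \Exp[Y_T] \leq \Exp[Y_S] ~~ \text{for all $T \in [S,R]$.}
\]
\end{lemma}

\begin{proof}
Write $\varphi(T) := \Exp[Y_T]$. Starting from $S_0 := L$, choose $S_{n+1} \in [S_n,R]$ to secure at least half of the gain still available:
\begin{equation}
\label{equation:half}
\varphi(T) - \varphi(S_n) ~ \leq ~ 2 \, \big(\varphi(S_{n+1}) - \varphi(S_n)\big) \qquad \text{for all $T \in [S_n,R]$.}
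\end{equation}
This is possible because the supremum of the left-hand side is finite and non-negative. (If it is $0$, take $S_{n+1} := S_n$.) Let $S := \lim_n S_n$. The numbers $\varphi(S_n)$ are non-decreasing, and they tend to $\varphi(S)$ by continuity and bounded convergence. Hence $\varphi(L) \leq \varphi(S)$. Any $T \in [S,R]$ satisfies~\eqref{equation:half} for every $n$, and letting $n \to \infty$ gives $\varphi(T) - \varphi(S) \leq 0$.
\end{proof}

Positive drift pushes such a time $S$ to the right endpoint.

\begin{proposition}
\label{proposition:monotone}
Let $L$, $R$ and $(Y)$ be as in Lemma~\ref{lemma:maximum}. If $(Y)$ has strictly positive drift at every finite stopping time, then $\Exp[Y_L] \leq \Exp[Y_R]$.
\end{proposition}

\begin{proof}
It suffices to show that the time $S$ given by the lemma equals $R$ almost surely. Suppose instead that $A := \{S < R\} \in \F_S$ has positive probability. The stopping time $V$ equal to $R$ on $A$ and to $S+1$ off $A$ satisfies $V > S$. Since $Q_Y(S,T)$ converges in probability to a strictly positive limit, $\Prob[Q_Y(S,T) > 0] \to 1$ as $T \downarrow S$. So there is a stopping time $T$, with $S < T \leq V$, for which
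\[
G ~ := ~ A \cap \big\{\Exp[Y_T - Y_S \mid \F_S] > 0\big\} ~ \in ~ \F_S
\]
has positive probability. Let $T'$ equal $T$ on $G$ and $S$ off $G$. Then $T' \in [S,R]$ and, by~\eqref{equation:tower},
\[
\Exp[Y_{T'}] - \Exp[Y_S] ~ = ~ \Exp\big[\One_G \, \Exp[Y_T - Y_S \mid \F_S]\big] ~ > ~ 0 \enspace ,
\]
contrary to the choice of $S$.
\end{proof}

\section{Local martingales}
\label{section:martingales}

For the easy direction of the theorem, we record a familiar form of optional stopping.

\begin{lemma}
\label{lemma:stopping}
Let $(M)$ be a continuous local martingale, and let $S \leq T$ be finite stopping times such that $|M_t - M_S| \leq 1$ whenever $S \leq t \leq T$. Then $\Exp[M_T - M_S \mid \F_S] = 0$.
\end{lemma}

\begin{proof}
Take a localising sequence $(V_n)$, which we may assume satisfies $V_n \leq n$. Given $A \in \F_S$, let $T'$ equal $T$ on $A$ and $S$ off $A$. The random variables $M_{T' \wedge V_n} - M_{S \wedge V_n}$ have mean $0$ by optional stopping, are bounded by $1$, and converge to $\One_A (M_T - M_S)$. So this limit has mean $0$.
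\end{proof}

\begin{theorem}[{Simpson~\cite[Theorem~8.2]{Simpson}}]
\label{theorem:main}
For any continuous process $(X)$, the three conditions below are equivalent.
\begin{enumerate}
\item \label{main:i} $(X)$ has zero drift.
\item \label{main:ii} $(X - X_0)$ is a local martingale.
\item \label{main:iii} $(X) = (M + Z_0)$ for some continuous local martingale $(M)$ and some $\F_0$-measurable random variable $Z_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{main:i} $\implies$ \ref{main:ii}. The stopping times $H_n := \inf\{u \mid |X_u - X_0| \geq n\}$ increase to $\infty$. We fix $n$ and show that the bounded process $N_u := X_{u \wedge H_n} - X_0$ is a martingale. Given $s < t$, $A \in \F_s$ and $\varepsilon > 0$, put
\[
L := s \wedge H_n \enspace , \qquad R := (t \, \One_A + s \, \One_{A^C}) \wedge H_n \enspace , \qquad Y_u := X_u - X_0 + \varepsilon u \enspace .
\]
The process $(Y)$ is bounded on $[L,R]$. It has drift $\varepsilon$ at every finite stopping time, since $Q_Y = Q_X + \varepsilon$. By Proposition~\ref{proposition:monotone},
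\[
0 ~ \leq ~ \Exp[Y_R - Y_L] ~ \leq ~ \Exp[\One_A (N_t - N_s)] + \varepsilon (t-s) \enspace .
\]
As $\varepsilon$ is arbitrary, $\Exp[\One_A (N_t - N_s)] \geq 0$. The same reasoning for $(-X)$ gives the opposite inequality, so $(N)$ is a martingale.

\ref{main:ii} $\implies$ \ref{main:iii}. Take $(M) := (X - X_0)$ and $Z_0 := X_0$.

\ref{main:iii} $\implies$ \ref{main:i}. Given a finite stopping time $S$, let
\[
U ~ := ~ (S+1) \wedge \inf\{t \mid |M_t - M_{t \wedge S}| \geq 1\} \enspace .
\]
This is a finite stopping time, and $U > S$ by continuity. For $S < T \leq U$, Lemma~\ref{lemma:stopping} gives $Q_X(S,T) = 0$. So the quotients converge to $0$, even randomly uniformly.
\end{proof}

\begin{remark}
Up to its last sentence, the proof of \ref{main:i} $\implies$ \ref{main:ii} needs only that the drift is non-negative. It thus shows more: if a continuous process $(X)$ has non-negative drift at every finite stopping time, then $(X - X_0)$ is a local submartingale.
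\end{remark}

\section{Stochastic integration}
\label{section:integration}

The \emph{variance rate} of a continuous process $(X)$ at $S$ is defined like the drift, with the conditional variance $\Var[X_T \mid \F_S]$ as the numerator of the quotient. In~\cite{Simpson}, the next result is derived from Theorem~\ref{theorem:main} and the rules of calculus for drift and covariance rate. In fact, Lemma~\ref{lemma:stopping} suffices.

As in~\cite{Simpson}, the It\^o integral $M_t := \int_0^t \sigma_u \, dW_u$ is understood as a continuous process. We use only its standard property that, for each finite stopping time $S$, both
\begin{equation}
\label{equation:two-martingales}
M_t \qquad \text{and} \qquad (M_t - M_{t \wedge S})^2 - \int_{t \wedge S}^t \sigma_u^2 \, du
\end{equation}
are local martingales.

\begin{theorem}[{Simpson~\cite[Theorem~9.2]{Simpson}}]
Let $(W)$ be a Brownian motion relative to $(\F)$, and let $C_0$ be $\F_0$-measurable. Let $(B)$ and $(\sigma)$ be progressive processes such that the paths of $(B)$ and $(\sigma^2)$ are right continuous and locally integrable. Then, at each finite stopping time $S$, the process
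\[
X_t ~ := ~ C_0 + \int_0^t B_u \, du + \int_0^t \sigma_u \, dW_u
\]
has drift $B_S$ and variance rate $\sigma_S^2$.
\end{theorem}

\begin{proof}
Given an $\F_S$-measurable $\RVeps > 0$, put $K := 1 + |B_S| + \sigma_S^2$ and $\RVdel := (\RVeps \wedge 1)/(1+K)^2$. Define $\rho_t := 0$ for $t \leq S$ and, for $t > S$,
\[
\rho_t ~ := ~ (t-S) + |M_t - M_S| + \frac{1}{t-S} \int_S^t \big( |B_u - B_S| + |\sigma_u^2 - \sigma_S^2| \big) \, du \enspace .
\]
The process $(\rho/\RVdel)$ is adapted, and it is continuous because $(B)$ and $(\sigma^2)$ are right continuous. So the first time $U$ at which it reaches $1$ is a stopping time, with $S < U \leq S + \RVdel$.

For a stopping time $T$ with $S < T \leq U$, write $X_T - X_S = I + J$, where $I := \int_S^T B_u \, du$ and $J := M_T - M_S$. Put $h := \Exp[T-S \mid \F_S]$. Since $\rho_T \leq \RVdel$,
\[
|I - B_S (T-S)| \leq \RVdel \, (T-S) \qquad \text{and} \qquad
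\left| \int_S^T \sigma_u^2 \, du - \sigma_S^2 \, (T-S) \right| \leq \RVdel \, (T-S) \enspace .
\]
For $S \leq t \leq T$, we have $|M_t - M_S| \leq \RVdel \leq 1$ and $\int_S^t \sigma_u^2 \, du \leq K \RVdel \leq 1$. Thus Lemma~\ref{lemma:stopping} applies to both processes in~\eqref{equation:two-martingales}, and yields
\[
\Exp[J \mid \F_S] = 0 \qquad \text{and} \qquad \big| \Exp[J^2 \mid \F_S] - \sigma_S^2 \, h \big| \leq \RVdel \, h \enspace .
\]
It follows that $|Q_X(S,T) - B_S| \leq \RVdel \leq \RVeps$, which identifies the drift. For the variance rate, expand
\[
\Var[X_T \mid \F_S] ~ = ~ \Exp[J^2 \mid \F_S] + 2 \, \Exp[IJ \mid \F_S] + \Var[I \mid \F_S] \enspace .
\]
Here $|I| \leq K(T-S)$, so $|IJ| \leq K \RVdel \, (T-S)$ and $I^2 \leq K^2 \RVdel \, (T-S)$. Therefore
\[
\big| \Var[X_T \mid \F_S] - \sigma_S^2 \, h \big| ~ \leq ~ (1 + 2K + K^2) \, \RVdel \, h ~ \leq ~ \RVeps \, h \enspace . \qedhere
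\]
\end{proof}

\section{Discussion}
\label{section:discussion}

The only earlier proof of Theorem~\ref{theorem:main} known to us is Simpson's. For the implication \ref{main:i}~$\implies$~\ref{main:ii}, it constructs an $\omega_1$-indexed family of stopping times, proves a conditional estimate at successor and limit stages, and terminates because $\omega_1$ admits no strictly increasing map into $\mathbb{R}$. It also rests on the preservation of zero drift under stopping~\cite[Lemma~8.1]{Simpson} and on a fraction-free characterisation of stopping derivatives~\cite[Proposition~4.5]{Simpson}. If drift is taken in probability, it further needs the equivalence of the four forms of convergence~\cite[Theorem~3.3]{Simpson}. None of these ingredients occurs above. There is no estimate to propagate, since the sequence in Lemma~\ref{lemma:maximum} is built without reference to drift. Proposition~\ref{proposition:monotone} then consults the drift at a single stopping time, and only for the sign of one quotient on a set of positive probability. The reduction to bounded processes by the times $H_n$, and the use of optional stopping for the converse, follow~\cite{Simpson}.

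Both steps of Section~\ref{section:maxima} have precedents. The selection rule~\eqref{equation:half} is the device behind the ordering principle of Br\'ezis and Browder~\cite{BB} and the usual proof of Ekeland's variational principle; a version with the same halving appears in~\cite[\S3]{Turinici}. The plan of perturbing a process linearly in time, and seeking a contradiction at an optimal stopping time, is used by Ren, Touzi and Zhang~\cite[Theorem~4.4]{RTZ} to identify viscosity subsolutions of the path-dependent heat equation with submartingales. They work on Wiener space and obtain the optimal time from the Snell envelope. Our contribution is to bring this plan to stopping derivatives, and to observe that a one-sided maximum suffices, so that no theory of optimal stopping is required.

The one-sided formulation is also what accommodates arbitrary filtrations, where optimal stopping times may fail to exist. For example, let $\xi$ be a fair random sign on a two-point sample space, let $\F_0$ be trivial, and let $\F_t := \sigma(\xi)$ for $t > 0$. For $Y_t := \xi t$, the supremum of $\Exp[Y_T]$ over stopping times $T \leq 1$ is $\frac{1}{2}$. To attain it, one would need $\{T = 0\} = \{\xi = -1\}$, and this event is not in $\F_0$.

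\end{document}
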